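\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem*{ax*}{Axiom}
\newtheorem{ax}{Axiom}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\MPS}{\mathrel{\mathrm{MPS}}}
\newcommand{\ES}{\mathrel{\mathrm{ES}}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}
\title{Ordered Reference Dependence without a Risk Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lim (2024) characterizes expected utility with reference-dependent risk aversion when there are finitely many prizes and the reference lottery respects two given risk orders, mean-preserving spreads and extreme spreads. This paper removes both orders and allows any compact set of prizes. Reference dependence, continuity, and stochastic dominance alone yield a real-valued reference index and a continuous path of Bernoulli utilities that reproduce choice on an open dense set of menus. Equality on every menu is false in general, even under mean-preserving spreads. With finitely many prizes, extreme spreads alone restore it.
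\end{abstract}

\section{Introduction}

A theory of reference dependence has to say where reference points come from. If the analyst supplies the answer, a rejection of the theory may only be a rejection of that answer. If the answer is left to the decision maker, there may be too few choices under any one reference to reveal a preference.

Lim (2024) faces this trade-off in his model of avoidable risk. Every menu of lotteries has a reference. The weak axiom of revealed preference (WARP) and Independence hold among menus with the same reference, and risk aversion cannot fall as a menu grows. His Theorem 2 concludes that the decision maker maximizes expected utility with a Bernoulli utility selected by the reference. It assumes finitely many prizes, and it assumes that the reference is neither a mean-preserving spread nor an ``extreme spread'' of another available lottery. These two orders drive the proof. Together they place a full-dimensional convex set below each lottery that has an intermediate prize, and the von Neumann--Morgenstern theorem is applied on that set.

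This paper asks what survives when nothing is assumed about which lottery is the reference. The lotteries below a reference may then form a finite set, or a dense set on which Independence says nothing, or a set in which the reference is always chosen. Nevertheless, behavior takes the form
\begin{equation}\label{eq:model}
c(A)=\argmax_{p\in A}\int u_{\ell(A)}\,dp,\qquad \ell(A)=\max_{q\in A}\ell(q),
\end{equation}
where $\ell$ is a subjective real-valued index and $u_t$ moves continuously with $t$. There are three results.

First, with no risk order and any compact set of prizes, \eqref{eq:model} holds on an open dense set of menus. On every menu, except possibly those inside one nowhere dense set of lotteries, some maximizer is chosen (Theorem \ref{thm:main}). The remaining assumptions separate cleanly. Lim's axiom on growing menus makes $u_t$ more concave as $t$ rises, and a risk order makes $\ell$ monotone in that order.

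Second, with finitely many prizes, extreme spreads alone make \eqref{eq:model} hold on every menu (Theorem \ref{thm:exact}). So mean-preserving spreads can be deleted from Lim's characterization, while its conclusion gains a real index and a continuous path.

Third, extreme spreads cannot simply be deleted. A choice correspondence can satisfy all of Lim's other assumptions and still display a tie that no nonconstant utility explains (Proposition \ref{prop:counter}). The allowance for ties in Theorem \ref{thm:main} is therefore necessary.

Section \ref{sec:frame} sets up the framework, Section \ref{sec:risk} states and discusses the results, and Section \ref{sec:concl} concludes. All proofs are in Appendix \ref{app}.

\subsection{Related literature}

The axioms, and the passage from them to a reference order, are due to Lim (2024). So is the device of moving a comparison, by a common mixture, into a set of lotteries that beat the reference. On abstract alternatives, choice governed by a reference order goes back to the triggered rationality of Rubinstein and Salant (2006). K\i br\i s, Masatlioglu, and Suleymanov (2023) characterize it with a subjective conspicuity ranking. Their characterization leaves the reference-dependent utilities unrestricted, whereas the issue here is whether those utilities are linear in probabilities.

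Without a risk order, the model contains the betweenness preferences of Chew (1983) and Dekel (1986), and one step of the proof adapts Dekel's construction of a local utility from a flat indifference set. Lim (2024) reports a different link to betweenness, from a companion paper that imposes transitivity on a region of lotteries. Another step extracts the real-valued part of a possibly lexicographic expected utility, in the spirit of Hausner (1954).

\section{Basic Framework}\label{sec:frame}

Let $X\subset\mathbb R$ be a compact set with at least three prizes, the worst being $w$ and the best $b$. Let $Y$ be the set of Borel lotteries on $X$, with the distance $d(p,q)=\int|F_p-F_q|$ between distribution functions. This distance metrizes weak convergence, makes $Y$ compact, and has convex balls. Write $p^\alpha s=\alpha p+(1-\alpha)s$. The lotteries $e_\alpha=\alpha\delta_b+(1-\alpha)\delta_w$ form the \emph{edge}. Say that $p$ \emph{dominates} $q$ if $p\neq q$ and $p$ first order stochastically dominates $q$.

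A \emph{menu} is a finite nonempty subset of $Y$. A choice correspondence $c$ assigns to each menu $A$ a nonempty $c(A)\subseteq A$.

\begin{ax*}[Continuity]
If $A_n\to A$ in the Hausdorff distance, $p_n\in c(A_n)$, and $p_n\to p$, then $p\in c(A)$.
\end{ax*}

\begin{defn}
Let $\mathcal S$ be a collection of menus.
\begin{enumerate}
\item \emph{WARP holds over $\mathcal S$} if $c(B)=c(A)\cap B$ whenever $A,B\in\mathcal S$, $B\subseteq A$, and $c(A)\cap B\ne\emptyset$.
\item \emph{Independence holds over $\mathcal S$} if, for $A,B\in\mathcal S$, $s\in Y$, and $\alpha\in(0,1)$, the conditions $p\in c(A)$, $q\in A$, $q^\alpha s\in c(B)$, and $p^\alpha s\in B$ imply $q\in c(A)$ and $p^\alpha s\in c(B)$.
\end{enumerate}
\end{defn}

Let $\U$ be the set of continuous, strictly increasing $u:X\to[0,1]$ with $u(w)=0$ and $u(b)=1$, under the supremum norm. Write $u(p)=\int u\,dp$. Call $u$ \emph{more concave} than $u'$ if $u=f\circ u'$ for a concave $f$.

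\section{Risk Preference}\label{sec:risk}

\subsection{Preliminaries and axioms}

Write $p\MPS q$ if $p\ne q$ is a mean-preserving spread of $q$. Write $p\ES q$, and call $p$ an \emph{extreme spread} of $q$, if $p=q^\beta e_\alpha$ with $\beta\in[0,1)$ and $q(b)<\alpha<1-q(w)$. A \emph{risk order} $\rhd$ is one of four relations: the empty relation, MPS, ES, or their union.

\begin{ax}\label{ax:fosd}
A lottery that is dominated in a menu is not chosen from it.
\end{ax}

\begin{ax}[Reference Dependence for $\rhd$]\label{ax:rd}
Every menu $A$ contains a lottery $r$ such that $r\rhd q$ for no $q\in A$, and WARP and Independence hold over $\{B:r\in B\subseteq A\}$.
\end{ax}

\begin{ax}\label{ax:mono}
Let $\delta$ be degenerate, $p\in Y$, and $(\delta_i,p_i)=(\delta^{\alpha_i}s_i,p^{\alpha_i}s_i)$ with $\alpha_i\in(0,1]$ for $i=1,2$. If $B\subseteq A$, $\delta_2\in c(B)$, $p_2\in B\setminus c(B)$, and $\delta_1\in A$, then $p_1\notin c(A)$.
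\end{ax}

These are Lim's Axioms 3.1--3.3 when $X$ is finite and $\rhd$ is the union of MPS and ES. Axiom \ref{ax:rd} is weakest when $\rhd$ is empty, in which case the reference is fully subjective.

\subsection{Model}

\begin{defn}
An \emph{Indexed Reference Expected Utility} (IREU) model consists of a lower semicontinuous $\ell:Y\to[0,1]$, an interval $J$, and a continuous path $t\mapsto u_t$ from $J$ to $\U$. The set $\{p:\ell(p)\notin J\}$ is required to be empty, or else to be the set of minimizers of $\ell$ and nowhere dense. The \emph{level} of a menu is $\ell(A)=\max_{q\in A}\ell(q)$. When $\ell(A)\in J$, put
\[M(A)=\argmax_{p\in A}u_{\ell(A)}(p).\]
The index \emph{respects} $\rhd$ if $p\rhd q$ implies $\ell(p)\le\ell(q)$.
\end{defn}

\begin{thm}\label{thm:main}
Let $c$ satisfy Continuity, Axiom \ref{ax:fosd}, and Axiom \ref{ax:rd} for some risk order $\rhd$, possibly empty. Then there is an IREU model with the following properties.
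\begin{enumerate}
\item[(i)] $c(A)\cap M(A)\neq\emptyset$ whenever $\ell(A)\in J$.
\item[(ii)] For each $k$, $c(A)=M(A)$ for all $A=\{p_1,\dots,p_k\}$ with $(p_1,\dots,p_k)$ in an open dense subset of $Y^k$.
\item[(iii)] If Axiom \ref{ax:mono} holds, $u_t$ is more concave than $u_{t'}$ whenever $t>t'$.
\item[(iv)] The index respects $\rhd$ if $X$ is finite, and also if $X$ is an interval and $\rhd$ is MPS.
\end{enumerate}
Conversely, if $c=M$ on all menus for an IREU model whose index respects $\rhd$, then $c$ satisfies Axioms \ref{ax:fosd} and \ref{ax:rd}. It satisfies Axiom \ref{ax:mono} if concavity increases along the path.
\end{thm}

By (i), at any level in $J$ a unique choice is a maximizer and a unique maximizer is chosen. So the model and the behavior can disagree there only about ties. Extreme spreads eliminate that disagreement.

\begin{thm}\label{thm:exact}
Let $X$ be finite, let $\rhd$ be ES or the union of ES and MPS, and let $c$ satisfy Continuity and Axiom \ref{ax:fosd}. The following are equivalent.
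\begin{enumerate}
\item $c$ satisfies Axiom \ref{ax:rd} for $\rhd$ and Axiom \ref{ax:mono}.
\item Equation \eqref{eq:model} holds for every menu. Here $\ell:Y\to[0,1]$ is lower semicontinuous, respects $\rhd$, and has minimum $t_0$. The path $t\mapsto u_t$ is continuous on an interval that starts at $t_0$ and contains the range of $\ell$. For $t>t_0$, the $u_t$ belong to $\U$ and become more concave as $t$ rises.
\end{enumerate}
\end{thm}

\paragraph*{Ties without extreme spreads}

The natural conjecture is that Theorem \ref{thm:exact} also holds with no risk order, or at least with the standard order MPS. It does not.

\begin{prop}\label{prop:counter}
For $X=\{0,1,2,3\}$, there is a choice correspondence satisfying Continuity and Axioms \ref{ax:fosd}--\ref{ax:mono} with $\rhd$ equal to MPS, and a menu $P$, such that $c(P)$ is not the set of expected utility maximizers in $P$ for any nonconstant utility.
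\end{prop}

In the example, any two comparisons made under one reference are consistent with expected utility. Independence, which looks at two comparisons at a time, misses the inconsistency among three.

\paragraph*{Betweenness}

In Lim's model, imposing WARP on all menus forces expected utility (his Proposition 1). This depends on extreme spreads. Let $X=\{0,1,2\}$, $u_t(1)=\frac12+\frac t4$ for $t\in[0,1]$, and
\[\ell(p)=\frac{p(2)+p(1)/2}{1-p(1)/4}.\]
Then $u_t(p)-t$ has the sign of $\ell(p)-t$, so $M(A)$ is the set of maximizers of $\ell$. Since each $u_t$ is concave, $\ell$ respects MPS. Thus $M$ satisfies WARP and all the axioms for MPS. It is a weighted utility (Chew, 1983) and not an expected utility. The reference is always chosen, so it never reveals a ranking of the lotteries below it. The proof of Theorem \ref{thm:main} must cover such cases.

\paragraph*{The lowest level}

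Both theorems treat the lowest level separately, and some such allowance is needed even under Lim's assumptions. Let $X=\{0,1,2\}$, $\ell(p)=p(1)$, and $u_t(1)=t/2$. The choices \eqref{eq:model} satisfy Continuity and all the axioms for both risk orders. Let $q_t=t\delta_1+(1-t)e_{1/2}$. Comparing $q_t$ with its extreme spreads on the edge shows that the utility used under reference $q_t$ must be $u_t$. Since $e_{1/2}\ES q_t$ for all $t>0$, a utility for reference $e_{1/2}$ that is less concave than all of these must give prize $1$ the value $0$. So Lim's Theorem 2 should be read as allowing weakly increasing utilities for references on the edge. With that harmless reading, it follows from Theorem \ref{thm:exact}.\footnote{Under both orders, a lottery off the edge has a full-dimensional set of lotteries below it (Lim, 2024, proof of Lemma 6). If such a lottery has level $t_0$, the lowest level has nonempty interior, and the construction below gives $u_{t_0}\in\U$.}

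\section{Conclusion}\label{sec:concl}

Reference-dependent expected utility does not require the analyst to know what the decision maker regards as safe. Continuity ties the choices made under different references together tightly enough to produce both the linear form and a one-dimensional index of context. A risk order is needed only to interpret the index and to settle ties. The exact characterization here is limited to finitely many prizes, and I do not know whether it extends to an interval.

\appendix
\section{Appendix: Proofs}\label{app}

\subsection{Preliminaries}

Assume Continuity and Axioms \ref{ax:fosd} and \ref{ax:rd}. By Lemma 2 of Lim (2024), there is a linear order $R$ on $Y$ with two properties.\footnote{On a finite set of lotteries, repeatedly remove a lottery supplied by Axiom \ref{ax:rd} and rank lotteries in the order of removal. Compactness extends this to $Y$, since a violation of WARP or Independence involves only two menus.} First, $p\rhd q$ implies $qRp$. Second, WARP and Independence hold over each $\A_r$, the collection of menus whose $R$-highest member is $r$. In particular, Independence always applies with $A=B$.

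Fix $r$. Among lotteries $p$ with $rRp$ and $p\in c(\{r,p\})$, write $p\succsim_r q$ if $p\in c(\{r,p,q\})$. WARP over $\A_r$ makes this relation complete and transitive.

Any menu containing $\delta_b$ is settled by Axiom \ref{ax:fosd}. So menus are taken in the convex set $Y_0=Y\setminus\{\delta_b\}$, and topological notions are relative to $Y_0$ unless stated otherwise. A \emph{ball} is an open ball whose closure in $Y$ omits $\delta_b$. The symbols $p^+$ and $p^-$ stand for $\varepsilon\delta_b+(1-\varepsilon)p$ and $\varepsilon\delta_w+(1-\varepsilon)p$, with $\varepsilon>0$ as small as needed. Continuity is often used in this form: if $q\notin c(A)$, nothing close to $q$ is chosen from a menu close to $A$.

Say that $u$ \emph{fits} $A$ if $c(A)$ contains a maximizer of $u$ in $A$. Fit passes to limits: if $u_n$ fits $A_n$, $u_n\to u$ uniformly, and $A_n\to A$, then $u$ fits $A$.

\begin{lem}\label{lem:chord}
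If $p,q\in c(A)$ and $m\in A$ lies strictly between them, then no member of $A$ dominates $m$.
\end{lem}
\begin{proof}
Write $m=p^\alpha q$. Independence with $B=A$ and $s=q$ gives $m\in c(A)$.
\end{proof}

\begin{lem}\label{lem:two}
Let $B$ be a menu and $V$ an open set. Suppose $u\in\U$ fits $B\cup F$ for all finite nonempty $F\subset V$, and $u(x)>\max_Bu$ for some $x\in V$. Then (a) no member of $B$ is chosen from all these menus, and (b) no other $u'\in\U$ fits them all.
\end{lem}
\begin{proof}
(a) For $y\in B$, take $m\in V$ strictly between $x$ and $y$, and let $F=\{x,m,m^+\}$. The unique maximizer $x$ is chosen, so $y$ is not, by Lemma \ref{lem:chord}.

(b) If $u'\ne u$, there are lotteries $a,a'$ with $u(a)>u(a')$ and $u'(a)<u'(a')$. For small $\varepsilon$, the lotteries $x_1=a^\varepsilon x$ and $x_2=(a')^\varepsilon x$ lie in $V$. In $B\cup\{x_1,x_2\}$, the lottery $x_1$ is the unique maximizer of $u$ and does not maximize $u'$. For each maximizer $x'$ of $u'$, add to the menu some $m\in V$ strictly between $x_1$ and $x'$, together with $m^+$. Neither set of maximizers changes. If both utilities fit the new menu, then $x_1$ and some $x'$ are chosen, contrary to Lemma \ref{lem:chord}.
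\end{proof}

Consider a family of affine functions $Y\to[0,1]$ that equal $0$ at $\delta_w$ and $1$ at $\delta_b$. Call it \emph{tame} if there are no members $u_n$ and lotteries $a_n\to a$, $a_n'\to a'$ such that $u_n(a_n)>u_n(a'_n)$ for all $n$ while $a'$ dominates $a$.

\begin{lem}\label{lem:tame}
A tame family lies in a compact subset of $\U$.
\end{lem}
\begin{proof}
If equicontinuity fails, there are members $u_n$ and $p_n,q_n\to p$ with $u_n(p_n)-u_n(q_n)\ge\eta>0$. Mixing $\delta_w$ into $p_n$ and $\delta_b$ into $q_n$, each with weight $\eta/3$, contradicts tameness. By Arzel\`a--Ascoli the closure of the family is compact. Its members are continuous and affine, hence expected utilities.

Suppose $u_n\to u$, $a'$ dominates $a$, and $u(a)\ge u(a')$. Mixing $\delta_b$ into $a$ and $\delta_w$ into $a'$, each with weight $2\|u_n-u\|+1/n$, again contradicts tameness. So $u\in\U$.
\end{proof}

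\subsection{Proof of Theorem \ref{thm:main}}

Stages 1 and 2 attach a utility to the interior of each initial segment of $R$. Stage 3 assembles these utilities into a path and proves (i). Stages 4--6 prove the remaining claims.

An \emph{initial segment} is a set $L\subseteq Y_0$ that contains every lottery of $Y_0$ ranked below one of its members. A \emph{region} is a nonempty set $W=\operatorname{int}L$. Regions are nested. A point $y\in\cl W$ is an \emph{anchor} of $W$ if, for each $p\in W$, every neighborhood of $y$ contains some $r$ with $rRp$. Boundary points of $W$ are anchors, because they are limits of lotteries outside $L$. A menu is \emph{anchored in $W$} if it lies in $\cl W$ and contains an anchor.

\subsubsection*{Stage 1: Exposed anchors}

Fix a region $W=\operatorname{int}L$. For each anchor $y$, fix an ultrafilter on $Y_0$ that converges to $y$ and contains $\{r:rRp\}$ for every $p\in W$. If $y\notin W$, require it also to contain $Y_0\setminus L$. These exist because the sets involved have the finite intersection property. ``For most $r$'' will mean for all $r$ in some member of the ultrafilter.

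Call $y$ \emph{exposed} if some $p_0\in W$ satisfies $p_0\in c(\{r,p_0\})$ for most $r$. An anchor inside $W$ is exposed, by Continuity with $p_0=y^+$. If $y$ is not exposed, WARP gives $c(\{r\}\cup F)=\{r\}$ for each finite $F\subset W$ and most $r$. By Continuity,
\begin{equation}\label{eq:top}
\text{an unexposed anchor is chosen from every menu in $\cl W$ that contains it.}
\end{equation}

\begin{lem}\label{lem:exposed}
If $y$ is exposed, some $u^y\in\U$ fits every menu in $\cl W$ containing $y$, and $u^y(y)<\sup_Wu^y$.
\end{lem}
\begin{proof}
\emph{The utility.} Let $v=p_0^+\in W$. By Continuity there is a ball $V\subseteq W$ centered at $v$ such that $p_0\notin c(\{r,p_0,p\})$ for all $p\in V$ and all $r$ near $y$. WARP then gives $c(\{r,p\})=\{p\}$ for each $p\in V$ and most $r$.

Fix $\alpha_0\in(0,1)$ so small that $Tp:=p^{\alpha_0}v\in V$ for all $p\in Y$. Define $p\succsim q$ if $Tp\succsim_rTq$ for most $r$. This relation on $Y$ is complete and transitive, and it ranks a lottery strictly above those it dominates. Since $T$ is affine, Independence gives $p\succsim q\iff p^\lambda s\succsim q^\lambda s$ for $\lambda\in(0,1)$.

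Put $u(p)=\sup\{\beta:p\succsim e_\beta\}$. Then $u(e_\beta)=\beta$, and $u(p)>u(q)$ implies $p\succ q$. Each $p$ lies weakly between edge lotteries whose parameters are arbitrarily close to $u(p)$. Mixing these bounds shows that $u$ is affine. If $u(a)>u(a')$, then $Ta\in c(\{r,Ta,Ta'\})$ for most $r$, so $Ta\in c(\{y,Ta,Ta'\})$. Continuity and Axiom \ref{ax:fosd} therefore make $\{u\}$ tame, and $u\in\U$.

\emph{Comparisons within $W$.} Let $p,q\in W$ and $u(p)>u(q)$. For most $r$ we have $Tp\succ_rTq$. By Independence,
\begin{equation}\label{eq:within}
\text{for most $r$, $q$ is not chosen from any menu in $\A_r$ that contains $p$.}
\end{equation}

\emph{Comparisons with $r$.} Let $p\in W$ and $u(p)\ne u(y)$. Let $S$ be the identity if $y\in W$, and let $S=T$ otherwise. In the second case most $r$ lie above all of $W$, and so above $Tr$. Take $y'=y^+$ if $u(p)>u(y)$ and $y'=y^-$ if $u(p)<u(y)$, with $u(y')$ strictly between $u(y)$ and $u(p)$. For most $r$, the menu $B_r=\{r,Sr,Sy',Sp\}$ belongs to $\A_r$. When $S=T$, the lottery $r$ is not chosen from $B_r$, since $Tp\in V$.

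If $u(p)>u(y)$, then $Sy'$ dominates $Sy$, so Continuity excludes $Sr$ from $c(B_r)$. Also \eqref{eq:within} excludes $Sy'$. Thus $c(B_r)=\{Sp\}$. If $u(p)<u(y)$, Continuity excludes $Sy'$ and \eqref{eq:within} excludes $Sp$. Thus $c(B_r)=\{Sr\}$.

Now apply WARP if $S$ is the identity, and Independence if $S=T$. For most $r$ and every menu in $\A_r$ containing $p$, the lottery $r$ is unchosen if $u(p)>u(y)$, and $p$ is unchosen if $u(p)<u(y)$.

\emph{Conclusion.} Let $F\subset W$ be finite with $u(p)\ne u(y)$ for all $p\in F$. For most $r$, only maximizers of $u$ on $\{y\}\cup F$ are chosen from $\{r\}\cup F$, with $r$ standing in for $y$. By Continuity, $u$ fits $\{y\}\cup F$. Such sets $F$ approximate every finite subset of $\cl W$. Finally, $p_0$ is chosen against most $r$, so $u(y)\le u(p_0)<u(v)$.
\end{proof}

\subsubsection*{Stage 2: One utility for each region}

\begin{lem}\label{lem:region}
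If a region $W$ has an anchor, some $u_W\in\U$ fits every menu anchored in $W$.
\end{lem}
\begin{proof}
\emph{Case 1: some anchor $y$ is exposed.} Put $u=u^y$ and $\theta=\sup_Wu$. Since $W$ is open, $u<\theta$ on $W$. Let $y'$ be any anchor.

Suppose $u(y')<\theta$. Apply Lemma \ref{lem:two} with $B=\{y,y'\}$ and $V=W$. Part (a) and \eqref{eq:top} show that $y'$ is exposed, and part (b) gives $u^{y'}=u$.

Suppose $u(y')=\theta$ and $y'$ is unexposed. Then $y'$ is both chosen and a maximizer in every menu in $\cl W$ containing it, so $u$ fits these menus.

It remains to rule out that $u(y')=\theta$, $y'$ is exposed, and $u':=u^{y'}\ne u$. Put $\theta'=\sup_Wu'$. The first step, applied to $y$ and to $y'$, shows that no anchor lies in the convex set $C=\{u<\theta,\ u'<\theta'\}$. In particular $u'(y)=\theta'$. The connected set $C$ contains $W$ and none of its boundary points, so $C=W$. Hence the midpoint $m$ of $y$ and $y'$ is in $W$. In $\{y,y',m,m^+\}$, the unique maximizer of $u$ is $y'$ and that of $u'$ is $y$. Both are chosen, contrary to Lemma \ref{lem:chord}.

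\emph{Case 2: no anchor is exposed.} The set of anchors is then $H=\partial W\neq\emptyset$, and \eqref{eq:top} applies to each of them.

The set $Y_0\setminus W$ is convex. Otherwise some $m\in W$ lies strictly between two anchors $y,y'$, and the menu $\{y,y',m,m^+\}$ contradicts Lemma \ref{lem:chord}.

The set $W$ is also convex. Otherwise take $q,q'\in W$, and let $y=q^\alpha q'$ be the last point outside $W$ on the way from $q$ to $q'$. Then $y\in H$ and $y^\alpha q'\in W$. In $A=\{q,q^+,y,y^\alpha q'\}$, the lottery $y=q^\alpha q'$ is chosen. Independence, applied to the pair $(y,q)$ and its mixture with $q'$, gives $q\in c(A)$. But $q$ is dominated.

So $H=\cl W\setminus W$ is convex. By \eqref{eq:top} and Continuity, no point in the closure of $W$ in $Y$ dominates a point of $H$. Hence that closure omits $\delta_b$. Also $\delta_w\in W$, because the segment from a point of $W$ to $\delta_w$ cannot meet $H$. The edge therefore meets $H$ in exactly one point $e_\theta$.

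Fix $\alpha>0$ so small that $p^\alpha\delta_w\in W$ and $p^\alpha\delta_b\notin\cl W$ for all $p\in Y$. For each $p$ there is exactly one $\beta(p)$ with $p^\alpha e_{\beta(p)}\in H$. The function $\beta$ is affine because $H$ is convex, and continuous because $H$ is closed. It is strictly decreasing in dominance because no point of $H$ dominates another. Put
\[u(p)=\frac{\theta-(1-\alpha)\beta(p)}{\alpha}.\]
Then $u(e_\gamma)=\gamma$, so $u\in\U$. For $p\in H$, convexity gives $\beta(p)=\theta$, so $u(p)=\theta$. For $p\in W$, the segment from $p$ to $\delta_b$ meets $H$, so $u(p)<\theta$. Anchors are thus maximizers, and they are chosen by \eqref{eq:top}.
\end{proof}

\subsubsection*{Stage 3: The index and the path}

A \emph{boundary menu} of a closed set $K$ is a menu in $K$ that meets $\partial K$. Boundary menus of $\cl W$ are anchored in $W$.

\begin{lem}\label{lem:slide}
Fix two balls, and consider closed sets $K$ that contain the first and miss the second.
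\begin{enumerate}
\item[(a)] There is $\alpha\in(0,1)$ such that, for every such $K$ and every finite nonempty $D\subset Y$, some $D^\alpha s=\{a^\alpha s:a\in D\}$ is a boundary menu of $K$.
\item[(b)] At most one $u\in\U$ fits all boundary menus of a given $K$.
\item[(c)] The utilities in (b), as $K$ varies, form a tame family.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Choose $\alpha$ so that $Y^\alpha s$ lies in either ball when $s$ is its center. Move $s$ along the segment from the first center to the second, and stop at the last point where $D^\alpha s\subseteq K$.

(b) Given $u\ne u'$, take $a,a'$ ranked in strictly opposite ways by them, with midpoint $m$. Apply (a) to $\{a,a',m,m^+\}$. The images of $a$ and $a'$ are both chosen, contrary to Lemma \ref{lem:chord}.

(c) If $u_n(a_n)>u_n(a_n')$, then (a) gives $s_n$ such that $a_n^\alpha s_n$ is chosen from $\{a_n,a'_n\}^\alpha s_n$. Along a subsequence, $s_n\to s$. Then $a^\alpha s$ is chosen from $\{a,a'\}^\alpha s$, so $a'$ does not dominate $a$.
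\end{proof}

Let $\W$ be the chain of regions that have an anchor. For $W\in\W$, the utility $u_W$ depends only on $\cl W$. If $W$ is not dense, this is Lemma \ref{lem:slide}(b). For two dense regions, apply Lemma \ref{lem:two}(b) with $V=Y_0$ and with $B$ consisting of an anchor of each.

For a finite union $N$ of balls, let $W_N$ be the interior of the set of lotteries ranked weakly below some member of $N$. It is the smallest region containing $N$, and it has an anchor in $\cl N$. Otherwise each point of the compact set $\cl N$ has a neighborhood ranked strictly below some member of $W_N$. A finite subcover then gives one member of $W_N$ strictly above all of $N$, which is impossible.

Let $V_1,V_2,\dots$ be a base of nonempty open sets of $Y_0$. Define
\[
\sigma(W)=\sum_{k:\,V_k\cap W\ne\emptyset}2^{-k},\qquad
\ell(p)=\sup_{\text{balls }N\ni p}\ \inf\{\sigma(W):W\in\W,\ W\cap N\ne\emptyset\}.
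\]
The number $\sigma(W)$ is a strictly increasing function of $\cl W$, and it equals $1$ exactly when $W$ is dense. The function $\ell$ is lower semicontinuous. Moreover,
\[\cl W=\{p\in Y_0:\ell(p)\le\sigma(W)\}.\]
Indeed, if $p\in V_k$ and $V_k$ misses $W$, then every region meeting $V_k$ has $\sigma\ge\sigma(W)+2^{-k}$.

Let $t_0=\inf_{\W}\sigma$ and $E=\bigcap_{W\in\W}\cl W=\{p\in Y_0:\ell(p)=t_0\}$. Setting $\ell(\delta_b)=t_0$ preserves lower semicontinuity.

\begin{lem}\label{lem:approx}
For every menu $A\subset Y_0$ there are $W_n\in\W$ and menus $A_n$ anchored in $W_n$ with $A_n\to A$ and $\sigma(W_n)\to\ell(A)$.
\end{lem}
\begin{proof}
Fix $\varepsilon>0$. Around each $p\in A$, take a ball $N_p$ of radius below $\varepsilon$ such that every member of $\W$ meeting it has $\sigma>\ell(p)-\varepsilon$. Some $W\in\W$ with $\sigma(W)<\ell(A)+\varepsilon$ meets every $N_p$. Choose a ball in each $N_p\cap W$, and let $N$ be their union. Then $W_N\subseteq W$ and $|\sigma(W_N)-\ell(A)|<\varepsilon$. The centers of the chosen balls, with an anchor of $W_N$ in $\cl N$, form an anchored menu within $\varepsilon$ of $A$.
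\end{proof}

\begin{lem}\label{lem:cut}
Cut $\W$ into a lower class $\W^-$ and an upper class $\W^+$. Let $K=\cl\bigcup\W^-$, or $K=E$ if $\W^-$ is empty. Suppose $K\neq Y_0$ and $K$ has nonempty interior. Then $u_W$ converges in $\U$ as $W$ decreases in $\W^+$. If $\W^-$ is nonempty, $u_W$ converges to the same limit as $W$ increases in $\W^-$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:slide}(c), the utilities of the large members of $\W^-$ form a tame family. So do those of the small members of $\W^+$, unless all members of $\W^+$ are dense, in which case they share one utility. By Lemmas \ref{lem:tame} and \ref{lem:slide}(b), it suffices to show that every cluster point fits every boundary menu $A$ of $K$. Let $z\in A\cap\partial K$, and let $N$ be a small ball around $z$.

All large $W\in\W^-$ meet given small balls around the members of $A$. They do not contain $N$, so they have a boundary point in $N$. Hence they have anchored menus close to $A$.

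For the upper class, take a ball $N'$ with closure in $N\setminus K$. Then $W_{N'}\in\W^+$, and it has an anchor in $N$. Any smaller $W\in\W^+$ meets $N$, because $z\in K\subseteq\cl W$. It does not contain $N'$, so it has a boundary point in $N$. Adding this anchor to $A$ gives a menu close to $A$ that is anchored in $W$. In both cases fit passes to the limit.
\end{proof}

If $t_0=1$, all members of $\W$ are dense and share one utility $u_1$; take $J=\{1\}$. Otherwise let $J$ consist of $(t_0,1)$, together with $t_0$ if $E$ has nonempty interior, and with $1$ if $\ell$ attains $1$. Define the path as follows.

\emph{For $t\in(t_0,1)$.} Lemma \ref{lem:cut} applies to the cuts with lower classes $\{\sigma<t\}$ and $\{\sigma\le t\}$. Neither class has dense union, since $t<1$. If some $W$ has $\sigma(W)=t$, both limits equal $u_W$. Otherwise the two cuts coincide. Let $u_t$ be the common limit.

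\emph{For $t=t_0\in J$.} Use the cut with lower class $\{\sigma\le t_0\}$, for which $K=E$.

\emph{For $t=1\in J$.} If the members of $\{\sigma<1\}$ do not have dense union, use that cut. Otherwise take $y$ with $\ell(y)=1$. It lies outside the closure of each $W$ with $\sigma(W)<1$. So every ball around $y$ contains a boundary point of all large such $W$.

By Continuity, there are neighborhoods $N$ of $y$ and $V$ of $y^+$ such that no $z\in N$ is chosen from $\{z\}\cup F$ for finite nonempty $F\subset V$. All large $W$ with $\sigma(W)<1$ contain a fixed ball in $V$ and have an anchor $z_W\in N$. Let $Tp=p^\alpha v$ map $Y$ into that ball. Then $u_W(a)>u_W(a')$ implies $Ta\in c(\{z_W,Ta,Ta'\})$, so these utilities form a tame family. Each cluster point fits every menu containing $y$. By Lemma \ref{lem:two}(b) with $V=Y_0$, the cluster points coincide with each other and with the utility of any dense member of $\W$. Let $u_1$ be this limit.

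By construction,
\begin{equation}\label{eq:conv}
\sigma(W_n)\to t\in J\quad\text{implies}\quad u_{W_n}\to u_t .
\end{equation}
This makes the path continuous on $J\cap\cl\sigma(\W)$. If $\sigma$ takes no value in $(t,t')$, then $u_t$ and $u_{t'}$ come from the same cut and are equal. So the path is continuous on $J$. The set $\{\ell\notin J\}$ is either empty or the nowhere dense set $E\cup\{\delta_b\}$, so we have an IREU model. Lemma \ref{lem:approx} and \eqref{eq:conv} show that $u_{\ell(A)}$ fits $A$ whenever $\ell(A)\in J$. This is (i).

\subsubsection*{Stage 4: Equality on an open dense set}

Take any nonempty open box $U_1\times\dots\times U_k$ in $Y^k$. It suffices to find an open sub-box on which $c=M$. We may assume that the $U_i$ are disjoint and avoid $\delta_w$, $\delta_b$, and $\{\ell\notin J\}$.

\emph{Choice is single-valued on a sub-box.} For $i\neq j$, the set of tuples where $p_i$ and $p_j$ are both chosen is closed. It suffices to show that it has empty interior. Suppose $p_1$ and $p_2$ are both chosen throughout a box. Fix the other coordinates $F$, and take $a,a^+\in U_1$ and $q,q^+\in U_2$. By symmetry, assume that the $R$-highest of all these lotteries is not $q$ or $q^+$. Let $a^*$ be the higher of $a$ and $a^+$. The menus $A_1=F\cup\{a^*,q^+\}$, $A_2=F\cup\{a^*,q\}$, and $A=A_1\cup A_2$ have the same reference. Since $q\notin c(A)$, WARP gives $c(A)=c(A_1)\ni a^*$. WARP then gives $c(A_2)=c(A)\cap A_2$, which omits $q$. This is a contradiction.

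\emph{Levels can be separated.} For any nonempty open $U$ and $\varepsilon>0$, we have $\ell<\inf_U\ell+\varepsilon$ on a nonempty open subset of $U$, because $\ell\le\sigma(W)$ on $W$. Consider two factors $U_i,U_j$. If $\ell(p)>\inf_{U_i}\ell$ for some $p\in U_j$, this fact and lower semicontinuity let us shrink both so that $\sup_{U_i}\ell<\inf_{U_j}\ell$. The same holds with $i$ and $j$ exchanged. If neither case occurs, $\ell$ is constant on $U_i\cup U_j$. Shrink the box until every pair of factors is separated or has a common constant level.

\emph{Every maximizer is chosen.} Let $A$ come from this box and let $p_j\in M(A)$. If $p_j$ is the only member of level $\ell(A)$, replace every other $p_i$ by $p_i^-$. Otherwise replace $p_j$ by $p_j^+$. The level is unchanged and coordinate $j$ becomes the unique maximizer, so it is chosen by (i). Continuity gives $p_j\in c(A)$. As $c(A)$ is a singleton, $c(A)=M(A)$. This is (ii).

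\subsubsection*{Stage 5: Concavity}

Assume Axiom \ref{ax:mono}. Let $W'\subset W$ be in $\W$, with utilities $u'$ and $u$, and suppose $u$ is not more concave than $u'$. Then $W'$ is not dense. The inequality that defines concavity fails at some three prizes, which gives a degenerate $\delta$ and a lottery $p$ with
\[u'(\delta)>u'(p),\qquad u(\delta)<u(p).\]
Let $m$ be the midpoint of $\delta$ and $p^+$, and let $D=\{\delta,p,p^+,m,m^+\}$. The unique maximizer of $u'$ in $D$ is $\delta$, and that of $u$ is $p^+$. By Lemma \ref{lem:slide}(a), some $B=D^\alpha s$ is anchored in $W'$. Then $\delta_2=\delta^\alpha s$ is chosen from $B$, while $p_2=p^\alpha s$ is dominated and is not chosen.

If $B$ met $\partial W$, then $u$ would also fit $B$, contrary to Lemma \ref{lem:chord}. So $B\subset W$. Let $x$ be the maximizer of $u$ in $B$, let $x^+\in W$, and let $z$ be an anchor of $W$. Choose $\beta>0$ so small that $\delta^\beta x^+,p^\beta x^+\in W$, $u(p^\beta x^+)>u(x)$, and $1-\beta>u(z)$.

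Move $s'$ from $x^+$ toward $\delta_b$, and write $\delta_1=\delta^\beta s'$ and $p_1=p^\beta s'$. The value $u(p_1)$ increases, and it exceeds $u(z)$ at some $s''\ne\delta_b$. If one of $\delta_1,p_1$ reaches $\partial W$ by then, stop the first time this happens and put $A=B\cup\{\delta_1,p_1\}$. Otherwise stop at $s''$ and put $A=B\cup\{\delta_1,p_1,z\}$. In either case $A$ is anchored in $W$, and $p_1$ is its unique maximizer of $u$. So $p_1\in c(A)$, which violates Axiom \ref{ax:mono}.

Thus larger regions have more concave utilities. This ordering is preserved under limits in $\U$, which gives (iii).

\subsubsection*{Stage 6: Risk orders and the converse}

Let $p\rhd q$ and let $N$ be a ball containing $p$. For (iv), it suffices to find a ball $N'\ni q$ such that every region $W=\operatorname{int}L$ meeting $N'$ also meets $N$. I use the fact that $p$ is a mean-preserving spread of $q$, or equal to it, exactly when there is a martingale pair $(Z,\tilde Z)$ with laws $(q,p)$ (Strassen, 1965).

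\emph{Finite $X$.} If $p=q^\beta e_\alpha$ is an extreme spread, put $\Phi(q')=(q')^{\beta'}e_\alpha$ with $\beta'\in(0,1)$ close to $\beta$. If $p\MPS q$, write $p=qG$ for a mean-preserving Markov matrix $G$, and put $\Phi(q')=(1-\varepsilon)q'G+\varepsilon q'$ with $\varepsilon>0$ small and such that $\Phi$ is invertible. In both cases $\Phi$ is an invertible affine map that preserves full support. On a small ball $N'\ni q$, it satisfies $\Phi(q')\in N$ and $q'R\,\Phi(q')$. If $W$ meets $N'$, then $W\cap N'$ contains an open set of full-support lotteries. Its image under $\Phi$ is an open subset of $L\cap N$, so $W$ meets $N$.

\emph{$X=[w,b]$ and MPS.} First, if $q'\in W$ and $p'\MPS q'$, then $p'\in W$. Take a martingale pair $(Z,\tilde Z)$ with laws $(q',p')$. For $p''$ near $p'$, couple $Z''\sim p''$ optimally with $\tilde Z$. The law $q''$ of $\mathbb E[Z''\mid Z]$ satisfies $d(q'',q')\le d(p'',p')$, so $q''\in W$. Since $p''=q''$ or $p''\MPS q''$, we have $p''\in L$. Hence $p'\in\operatorname{int}L$.

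Second, let $q_n\to q$. Take a martingale pair $(Z,\tilde Z)$ with laws $(q,p)$. Couple $Z_n\sim q_n$ optimally with $Z$, independently of $\tilde Z$ given $Z$. Put
\[\tilde Z_n=Z_n+(1-\varepsilon)(\tilde Z-Z)\quad\text{if }|Z_n-Z|\le\varepsilon\min\{Z-w,\,b-Z\},\]
and $\tilde Z_n=Z_n$ otherwise. Then $(Z_n,\tilde Z_n)$ is a martingale pair in $X$, and $\tilde Z_n\to\varepsilon Z+(1-\varepsilon)\tilde Z$ in probability. Taking $\varepsilon$ small shows that every $q'$ near enough to $q$ lies in $N$ or has a mean-preserving spread in $N$. The two facts together give (iv).

\emph{Converse.} Axiom \ref{ax:fosd} is immediate. Rank lotteries lexicographically by higher $\ell$, then higher $1-p(b)-p(w)$, then lower variance, and break remaining ties by any linear order. An extreme spread strictly lowers the second criterion. A mean-preserving spread weakly lowers it and strictly raises variance. So the highest member $r$ of a menu satisfies $r\rhd q$ for no $q$ in the menu. All submenus containing $r$ use the utility $u_{\ell(r)}$, which gives Axiom \ref{ax:rd}. Finally, $B\subseteq A$ implies $\ell(B)\le\ell(A)$, and by Jensen's inequality a strict preference for $\delta$ over $p$ persists under a more concave utility. This gives Axiom \ref{ax:mono}. \qed

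\subsection{Proof of Theorem \ref{thm:exact}}

\textbf{(2) implies (1).} The argument just given applies. For Axiom \ref{ax:mono} with $\ell(B)=t_0<\ell(A)$, note that a strict preference under $u_{t_0}$ persists at slightly higher levels, by continuity of the path.

\textbf{(1) implies (2).} Take the model of Theorem \ref{thm:main}. By (iii), each $u_t(x)$ is nondecreasing in $t$. If $t_0\notin J$, define $u_{t_0}=\lim_{t\downarrow t_0}u_t$. By Lemma \ref{lem:approx}, it fits every menu of level $t_0$. Now every menu $A$ is fit by $u:=u_{\ell(A)}$, and $u(x)<1$ for $x<b$. Hence menus containing $\delta_b$ obey \eqref{eq:model}, and
\[q(b)\le u(q)<1-q(w)\quad\text{for every $q$ off the edge.}\]
Adding to $A$ an extreme spread of one of its members changes neither its reference nor, by (iv), its level.

\emph{Every maximizer $q$ is chosen.} If $q$ is the only maximizer, this is fit. Otherwise there are two cases. If $q$ is off the edge, let $q'=\varepsilon e_\alpha+(1-\varepsilon)q$ with $u(q)<\alpha<1-q(w)$. If $q=e_\gamma$, it ties with some $p$ off the edge, so $p(b)\le\gamma<1-p(w)$; let $q'=e_{\gamma+\varepsilon}$. For small $\varepsilon$, the lottery $q'$ is an extreme spread of a member of $A$ and is the unique maximizer in $A\cup\{q'\}$. So it is chosen. Let $\varepsilon\to0$ and use Continuity.

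\emph{Every chosen lottery is a maximizer.} Suppose $q\in c(A)$ and $u(q)<u(p)$, where $p$ is a maximizer and hence is chosen. We find an extreme spread $q'$ of a member of $A$ with $u(q')<u(p)$ and $q\notin c(A\cup\{q'\})$.

If $q$ is off the edge, fix a small $\varepsilon$ and let $q'=\varepsilon e_\alpha+(1-\varepsilon)q$. At $\alpha=1-q(w)$ this lottery dominates $q$. By Continuity, a slightly smaller $\alpha$ works. If $q=e_\gamma$, neither of $p,q$ dominates the other, so $p(b)<\gamma<1-p(w)$. Then $q'=e_{\gamma+\varepsilon}$ works.

The lottery $p$ is still a maximizer in $A\cup\{q'\}$, so it is chosen there. WARP gives $c(A)=c(A\cup\{q'\})\cap A$, which omits $q$. This is a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

\emph{Four lotteries.} Let $u=(0,3,5,6)/6$, which is strictly increasing and strictly concave. The vector $g=(1,-1,-3,3)$ has zero sum and $u\cdot g=0$. Let $g'$ be another such vector, not parallel to $g$. With $o$ the uniform lottery, $(\tau_1,\dots,\tau_4)=(0,1,2,4)$, and $\gamma,\kappa>0$ small, put
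\[p_i=o+\gamma(\tau_ig+\kappa\tau_i^2g').\]
These lotteries lie on one indifference plane of $u$. The difference $p_i-p_j$ is proportional to $g+\kappa(\tau_i+\tau_j)g'$. So no two of the six differences are parallel, and each has two positive and two negative coordinates.

Now replace $p_4$ by $\eta\delta_3+(1-\eta)p_4$, and let $P=\{p_1,\dots,p_4\}$. The set $P$ is affinely independent. Let $C_j$ consist of $p_j$ and its mean-preserving spreads, and let $C=\bigcup_jC_j$. This set is closed, and $p_4$ is the unique maximizer of $u$ on it. For small $\eta>0$, two further properties hold.
\begin{enumerate}
\item[(a)] For any two differences of members of $P$, possibly zero or repeated, some strictly concave $v\in\U$ vanishes on both. Indeed, at $\eta=0$ two nonparallel differences determine $v=u$ uniquely, and the solution is continuous in $\eta$.
\item[(b)] If $q\in C\setminus\{p_i\}$, and either $q\in P$ or $u(q)\ge u(p_i)$, then $p_i-q$ has two positive and two negative coordinates. Indeed, $q\in C_j$ for some $j\ne i$, and strict concavity and compactness force $q\to p_j$ as $\eta\to0$.
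\end{enumerate}

\emph{The choice correspondence.} Define
\[
c(A)=\begin{cases}A\cap P&\text{if }p_4\in A\subseteq C,\\ \argmax_{p\in A}u(p)&\text{otherwise.}\end{cases}
\]
Then $c(P)=P$. Since $P$ is affinely independent in a three-dimensional simplex, only constant utilities explain this choice. It remains to check the axioms.

\emph{Continuity.} The graph of $c$ is the union of the graph of $\argmax u$ and the closed set $\{(A,p):p_4\in A\subseteq C,\ p\in A\cap P\}$.

\emph{Axiom \ref{ax:fosd}.} Suppose $q\in C_j$ dominates $p_i$. Take $v$ from (a) vanishing on $p_i-p_j$. Then $v(q)>v(p_i)=v(p_j)\ge v(q)$, which is impossible.

\emph{Axiom \ref{ax:rd}.} Rank $C$ below its complement, rank each part by $u$, and break ties by any linear order. This places every lottery above its mean-preserving spreads. The menus with $p_4\in A\subseteq C$ are exactly those with reference $p_4$. Under any other reference, $c$ maximizes $u$. Under $p_4$, WARP is clear.

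For Independence under $p_4$, suppose that $p_i$ is chosen against $q\in C_j$, and that $p_k=q^\alpha s$ is chosen against $q'=p_i^\alpha s\in C_l$. Then $\alpha(p_i-q)=q'-p_k$. Take $v$ from (a) vanishing on $p_i-p_j$ and $p_l-p_k$. It follows that
\[0\le\alpha\bigl(v(p_j)-v(q)\bigr)=v(q')-v(p_l)\le0.\]
Strict concavity gives $q=p_j$ and $q'=p_l$. So both are chosen, as required.

\emph{Axiom \ref{ax:mono}.} In a violation, $\delta_1-p_1$ and $\delta_2-p_2$ (in the notation of the axiom) are positive multiples of $\delta-p\neq0$, which has only one positive coordinate. By (b), choices between lotteries that differ in such a direction agree with $u$ in every menu. The choice from $B$ then gives $u(\delta)>u(p)$, and the choice from $A$ gives $u(p)\ge u(\delta)$. So there is no violation. \qed

\end{document}
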